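\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\check R}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\begin{center}
{\LARGE\bf Local conserved quantities of orthogonal\\[2mm] and symplectic integrable spin chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Integrable spin chains with $R$-matrices of Birman--Murakami--Wenzl type are considered. This class contains the $\mathfrak{o}_N$- and $\mathfrak{sp}_N$-invariant chains and their trigonometric deformations, in particular the spin-1 Takhtajan--Babujian, Zamolodchikov--Fateev and Izergin--Korepin chains. A closed formula for the local conserved quantities of all orders is obtained, together with a formula for their currents. Under one explicit condition on the parameters it is proved that there are no other local conserved quantities except one-site symmetries.
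\end{abstract}

\section{Introduction}

The transfer matrix of an integrable spin chain generates a sequence of commuting operators $Q_2,Q_3,\ldots$, where $Q_k$ is a sum of terms acting on at most $k$ consecutive sites \cite{Lus}. These local conserved quantities, or charges, can be calculated one after another with the boost operator \cite{Tet}. The number of terms grows exponentially with $k$, and it is an old problem to say which operators enter $Q_k$ and with which coefficients. Charges and their currents are used, for example, in the calculation of correlation functions \cite{F26}.

For the isotropic Heisenberg chain the problem was solved in \cite{Ansh,GM94}, and for the $\mathfrak{su}_N$-invariant chain in \cite{GM95}. The XYZ chain was treated twenty five years later in \cite{NF}. This was followed by the solutions for the Temperley--Lieb chain \cite{NH} and for the Hubbard model \cite{F23}. Matrix product forms of the spin-$1/2$ charges were found in \cite{YF,FY}, see also \cite{Yash}. Explicit higher charges of the spin-1 Takhtajan--Babujian chain and their matrix product forms are studied in the recent paper \cite{ZY}. To our knowledge, no formula valid at all orders has been available for the orthogonal and symplectic series.

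In this paper we give such a formula. It is uniform in the rank, covers the rational and trigonometric cases at once, and uses only the relations of the Birman--Murakami--Wenzl (BMW) algebra \cite{BW,Mur}. We single out two combinations of the generators of this algebra and expand the charges in ordered products of them along chains of sites. The generating function of the coefficients of each such product factorizes into elementary rational functions. We also prove that the list of charges is complete.

Two ideas come from earlier work. The first is that densities of charges can be read off from a product of two rows of Lax operators, as was done for quasilocal charges in \cite{IMP,PV}. Our contribution here is the evaluation of this product in closed form. The second is the analysis of the longest terms of a commutator. It is due to Shiraishi \cite{Shi}, was applied to completeness in \cite{NF,F24}, and was put in a model independent form by Hokkyo \cite{Hok}.

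The models are defined in section~\ref{Rm}. Section~\ref{main} contains the main results, the derivation of the formula for the charges from two propositions, the currents, and the reductions to particular models. The two propositions and the completeness theorem are proved in section~\ref{proofs}.

\section{BMW algebra and $R$-matrix}\label{Rm}

Let $V=\CC^N$, $N\geq2$, and let $P$ be the permutation in $V\otimes V$. For $X\in\End V$ we write $X_j$ for its action on the site $j$ of a tensor power of $V$. For an operator $g$ in $V\otimes V$ we write $g_j$ for its action on the sites $j,j+1$.

Fix complex numbers $q$ and $\kappa$ and put
\begin{equation}\label{par}
z=q-q^{-1},\qquad \gamma=1-z\kappa,\qquad \nu=\frac{\gamma}{q},\qquad
\delta=\frac{(1+\gamma)(q+\kappa)}{q\gamma}.
\end{equation}
We assume throughout that $q$, $\kappa$, $\gamma$, $\delta$ and $1+q^2$ are nonzero. Let $g$ be an invertible operator and $e$ an operator of rank one in $V\otimes V$ which satisfy the BMW relations
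\begin{equation}\label{bmw}
\begin{gathered}
g-g^{-1}=z(1-e),\qquad ge=eg=\nu e,\qquad e^2=\delta e,\\
g_ig_jg_i=g_jg_ig_j,\quad e_ie_je_i=e_i,\quad g_ig_je_i=e_je_i,\quad e_ig_jg_i=e_ie_j
\end{gathered}
\end{equation}
for $|i-j|=1$. It is known \cite{ZZ,Jones,IMO} that the $R$-matrix
\begin{equation}\label{R}
\cR(u)=1+ug-\frac{\gamma u}{\kappa+u}\,e
\end{equation}
satisfies the Yang--Baxter equation
\begin{equation}\label{YB}
\cR_1(v)\cR_2(u+v+zuv)\cR_1(u)=\cR_2(u)\cR_1(u+v+zuv)\cR_2(v).
\end{equation}
For $z\neq0$ the usual multiplicative spectral parameter is $1+zu$. There are two main families of examples.

\emph{Rational case.} Let $X\mapsto X^t$ be the transposition with respect to a nondegenerate symmetric form (upper sign, $N\geq3$) or skew form (lower sign). Take
\begin{equation}\label{rat}
q=1,\qquad g=\pm P,\qquad e=\pm P^{t_2},\qquad \delta=\pm N,\qquad \kappa=\delta/2-1.
\end{equation}
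This gives the $\mathfrak{o}_N$- and $\mathfrak{sp}_N$-invariant chains of \cite{Resh}. The $\mathfrak{o}_3$-invariant one is the spin-1 Takhtajan--Babujian chain \cite{Tak,Bab}.

\emph{Trigonometric case.} Let $g$ be the braiding of the vector representation of $U_p(\mathfrak{o}_N)$, $N\geq3$, or of $U_p(\mathfrak{sp}_N)$. Then $\nu=p^{1-N}$ or $\nu=-p^{-1-N}$ respectively. One may take either $q=p$ or $q=-p^{-1}$, with $\kappa=(1-q\nu)/z$. The two choices give the $R$-matrices of the series $B^{(1)}$, $C^{(1)}$, $D^{(1)}$ and of the twisted series $A^{(2)}$ \cite{Baz,Jim}. For $\mathfrak{o}_3$ these are the Zamolodchikov--Fateev \cite{ZF} and Izergin--Korepin \cite{IK} models.

\subsection{Integrable spin chains}

Consider a ring of $L\geq3$ sites numbered modulo $L$. Put $R(u)=P\cR(u)$. By \eqref{YB} the transfer matrices
\[
T(u)=\tr_0\big(R_{0L}(u)\cdots R_{01}(u)\big)
\]
commute with each other. We define the charges by
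\begin{equation}\label{Qdef}
\cQ(u)=(1+zu)\,T'(u)T(u)^{-1}=\sum_{k\geq2}Q_k\,u^{k-2}.
\end{equation}
They also commute, and the first of them is the Hamiltonian
\begin{equation}\label{H}
H=Q_2=\sum_{j=1}^L h_j,\qquad h=g-\frac{\gamma}{\kappa}\,e.
\end{equation}

An operator has \emph{range at most $K$} if it is a sum of operators each of which acts on at most $K$ consecutive sites. We write $A\simeq B$ if $A-B$ is a multiple of the identity, and $[u^r]f$ for the coefficient of $u^r$ in the Taylor series of $f$.

\section{Local conserved quantities}\label{main}

Let $\Xi=\{q,-q^{-1}\}$ be the set of roots of $\xi^2=1+z\xi$. For $\xi\in\Xi$ we introduce the operator
\begin{equation}\label{Om}
\Omega^\xi=\frac{1}{1+\xi^2}\Big(g+\xi e-\frac{\nu^{-1}+\xi}{\delta}\Big)
\end{equation}
in $V\otimes V$, and for $i<j$ we put
\begin{equation}\label{Omij}
\Omega^\xi_{i,j}=g_{j-1}\cdots g_{i+1}\ \Omega^\xi_i\ g_{i+1}^{-1}\cdots g_{j-1}^{-1}.
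\end{equation}
In the rational case this is just $\Omega^\xi$ acting on the sites $i$ and $j$.

\begin{Def}
A \emph{cluster} $C$ consists of sites $j_0<j_1<\cdots<j_m$ with $m\geq1$, types $\xi_1,\ldots,\xi_m\in\Xi$ and signs $s_1,\ldots,s_{m-1}\in\{+,-\}$. Its length is $\ell=j_m-j_0+1$ and its number of holes is $n=\ell-m-1$. On the ring we require $1\leq j_0\leq L$ and $\ell\leq L$. The operator $\Omega_C$ is built as follows. Start from $\Omega^{\xi_1}_{j_0,j_1}$. Then, for $r=1,\ldots,m-1$ in turn, multiply by $\Omega^{\xi_{r+1}}_{j_r,j_{r+1}}$, from the left if $s_r=+$ and from the right if $s_r=-$.
\end{Def}

We will use the shorthand notation
\begin{equation}\label{short}
\begin{gathered}
x=1+zu,\qquad \rho=x-u^2=(1+qu)(1-u/q),\\
\sigma=\kappa^2x-\gamma u^2=(\kappa+u)(\kappa-\gamma u),\qquad
c_\xi=1-\frac{\gamma\xi}{\kappa}=\frac{\xi(\xi\kappa-1)}{\kappa}
\end{gathered}
\end{equation}
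and the rational functions
\begin{equation}\label{wts}
\begin{gathered}
t(u)=-\frac{u^2}{\rho},\qquad
d_\xi(u)=\frac{\kappa x}{\rho\sigma}\Big(\kappa x+\frac{\gamma(q/\xi-1)}{q+\kappa}\,u^2\Big),\\
w^+_{\xi\eta}(u)=\frac{u\big(\kappa c_\eta+(1+\gamma\eta/\xi)u\big)}{(\kappa+u)\rho},\qquad
w^-_{\xi\eta}(u)=-\frac{u\big(\kappa c_\eta-\eta(\xi+\gamma\eta)u\big)}{(\kappa-\gamma u)\rho}.
\end{gathered}
\end{equation}
The main results of the paper are the following two theorems.

\begin{thm}\label{T1}
For $2\leq k\leq L$,
\begin{equation}\label{mainf}
Q_k\simeq\sum_C\ [u^{k-2}]W_C(u)\ \Omega_C,
\end{equation}
where the sum goes over all clusters on the ring and
\begin{equation}\label{WC}
W_C(u)=c_{\xi_1}\,d_{\xi_1}(u)\,d_{\xi_m}(u)\ t(u)^n\prod_{r=1}^{m-1}w^{s_r}_{\xi_r\xi_{r+1}}(u).
\end{equation}
\end{thm}

\begin{rem}\label{order}
We have $d_\xi(0)=1$ and $W_C(u)=O(u^{\ell+n-2})$. Hence only clusters with $\ell+n\leq k$ contribute to $Q_k$. The coefficients depend neither on $L$ nor on the positions of the holes.
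\end{rem}

\begin{thm}\label{T2}
Let $q\kappa\neq1$ and $2K<L$. Every operator of range at most $K$ which commutes with $H$ is a linear combination of $Q_2,\ldots,Q_K$ and of a conserved operator of range at most one. In the rational case \eqref{rat} the latter is, up to a constant, $\sum_jX_j$ with $X\in\mathfrak{o}_N$ or $X\in\mathfrak{sp}_N$ respectively.
\end{thm}

\begin{rem}
Neither translation invariance nor any internal symmetry of the operator is assumed in theorem~\ref{T2}. In the rational case the condition $q\kappa\neq1$ excludes only $\mathfrak{o}_4$. That chain consists of two decoupled Heisenberg chains, so it does have additional charges.
\end{rem}

\subsection{Adjoint action of the $R$-matrix}

Put
\begin{equation}\label{hu}
h(u)=x\,\cR'(u)\cR(u)^{-1},\qquad
F_j^{(p)}=\cR_{j+p-1}\cdots\cR_{j+1}\ h_j(u)\ \cR_{j+1}^{-1}\cdots\cR_{j+p-1}^{-1},
\end{equation}
where all $R$-matrices are taken at the point $u$. Thus $h(0)=h$ and $F_j^{(1)}=h_j(u)$. Theorem~\ref{T1} will be deduced from two propositions. The first is a precise form of the well known locality of the charges.

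\begin{prop}\label{P1}
We have $\ \cQ(u)=\sum_{j=1}^LF_j^{(L-1)}+O(u^{L-1})$.
\end{prop}

The second describes the effect of one conjugation in \eqref{hu}.

\begin{prop}\label{P2}
There is a decomposition $\End V=\CC1\oplus\bigoplus_{\xi\in\Xi}\cA_\xi$ with the following properties. For $X\in\cA_\xi$ the operators $\Omega^\xi$ and $gX_1g^{-1}$ belong to $\End V\otimes\cA_\xi$, and
\begin{equation}\label{act}
\cR(u)X_1\cR(u)^{-1}=d_\xi\,X_1+t\,gX_1g^{-1}
+\sum_{\eta\in\Xi}\Big(w^+_{\xi\eta}\,\Omega^\eta X_1+w^-_{\xi\eta}\,X_1\Omega^\eta\Big).
\end{equation}
Moreover,
\begin{equation}\label{start}
h(u)\simeq\sum_{\xi\in\Xi}c_\xi\,d_\xi(u)\,\Omega^\xi.
\end{equation}
\end{prop}

\begin{proof}[Proof of theorem~\ref{T1}]
Every cluster of length $\ell+1\geq3$ arises in exactly one way from a cluster $C$ of length $\ell$ with the same first site by one of two moves.
\begin{itemize}
\item The last site $j_m$ is shifted to $j_m+1$, which creates a hole. Since $g_{j_m}$ commutes with all factors of $\Omega_C$ except $\Omega^{\xi_m}_{j_{m-1},j_m}$, the new operator is $g_{j_m}\Omega_Cg_{j_m}^{-1}$.
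\item The site $j_m+1$ is added, with a type $\eta$ and a sign. The new operator is $\Omega^\eta_{j_m}\Omega_C$ or $\Omega_C\Omega^\eta_{j_m}$.
\end{itemize}
By induction on the length, proposition~\ref{P2} shows that $\Omega_C\in(\End V)^{\otimes(\ell-1)}\otimes\cA_{\xi_m}$. So \eqref{act} can be applied to the last site of $\Omega_C$.

We claim that for $1\leq p\leq L-1$
\begin{equation}\label{ind}
F_j^{(p)}\simeq\sum_{j_0=j,\ j_m<j+p}W_C\,\Omega_C+\sum_{j_0=j,\ j_m=j+p}\frac{W_C}{d_{\xi_m}}\,\Omega_C .
\end{equation}
For $p=1$ this is \eqref{start}. To pass from $p$ to $p+1$ we conjugate by $\cR_{j+p}$. The first sum does not change, because it acts on other sites. To the second sum we apply \eqref{act}. The first term of \eqref{act} restores the factor $d_{\xi_m}$ and transfers the cluster to the first sum. The other terms perform the two moves, with the weights prescribed by \eqref{WC}. This proves \eqref{ind}.

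Take $p=L-1$. By remark~\ref{order} the second sum is $O(u^{L-2})$, so omitting its denominators changes it only by $O(u^{L-1})$. The theorem now follows from proposition~\ref{P1}.
\end{proof}

\subsection{Currents}

Consider the infinite chain and the density
\[
\cQ_j(u)=\sum_{C:\ j_0=j}W_C(u)\,\Omega_C .
\]
Each Taylor coefficient of this series acts on finitely many sites, so its commutator with $H$ is well defined. A general algebraic construction of currents is given in \cite{Poz}. In our case they can be written out in the same way as the charges.

\begin{prop}\label{P3}
The continuity equation $[H,\cQ_j(u)]=\cJ_j(u)-\cJ_{j+1}(u)$ holds with
\begin{equation}\label{cur}
\cJ_j(u)=[h_{j-1},\cQ_j(u)]+\sum_{C:\ j_0=j}\frac{x\,d'_{\xi_1}(u)}{d_{\xi_1}(u)}\,W_C(u)\,\Omega_C .
\end{equation}
\end{prop}

\begin{proof}
Let a dot denote $x\,\partial_u$. The derivative of \eqref{YB} at $v=0$ is the Sutherland equation \cite{Suth}
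\[
h_r\cR_{r+1}\cR_r-\cR_{r+1}\cR_rh_{r+1}=\cR_{r+1}\dot{\cR}_r-\dot{\cR}_{r+1}\cR_r .
\]
Fix a large $M$ and put $S=\cR_M\cdots\cR_j$. Multiply the equation by the remaining factors of $S$ and sum over $j\leq r<M$. The right hand side telescopes, and we get
\[
B_j=S\big(h_j(u)+h_{j+1}+\cdots+h_M\big)S^{-1},\qquad
B_j:=h_j+\cdots+h_{M-1}+h_M(u).
\]
Let $F_i$ and $G_i$ be the conjugates of $h_i(u)$ and $\dot h_i(u)$ by $\cR_M\cdots\cR_{i+1}$. Then $\dot SS^{-1}=F_j+\cdots+F_M$. Since $\cR$ commutes with $\dot h(u)$, differentiation of the last identity gives
\[
[B_j,F_j+\cdots+F_M]=G_j-\dot h_M(u).
\]
Subtract the same equality for $j+1$. As $h_j$ commutes with $F_i$ for $i\geq j+2$, the result is
\[
[B_j,F_j]=G_j-G_{j+1}-[h_j,F_{j+1}].
\]
Now add $[h_{j-1},F_j]$ to both sides. In any fixed order in $u$ and for $M$ large, the left hand side becomes $[H,F_j]$, and $F_j\simeq\cQ_j$ by \eqref{ind}. The argument which proved \eqref{ind}, started from the derivative of \eqref{start}, shows that $G_j$ is the sum in \eqref{cur} up to a scalar independent of $j$.
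\end{proof}

\subsection{Reduction to $\mathfrak{o}_N$- and $\mathfrak{sp}_N$-invariant chains}

In the rational case $\Xi=\{+1,-1\}$, $\gamma=1$, $c_\xi=1-\xi/\kappa$ and
\begin{equation}\label{ratOm}
\begin{gathered}
\Omega^+=\frac{g+e}{2}-\frac1\delta,\qquad \Omega^-=\frac{g-e}{2},\\
d_+=\frac{\kappa^2}{(1-u^2)(\kappa^2-u^2)},\qquad
d_-=\Big(1-\frac{2u^2}{\kappa(\kappa+1)}\Big)d_+ .
\end{gathered}
\end{equation}
The spaces $\cA_\pm$ constructed in section~\ref{prP2} consist of the traceless matrices with $X^t=\pm X$. Formula \eqref{WC} becomes
\begin{equation}\label{ratW}
W_C=c_{\xi_1}d_{\xi_1}d_{\xi_m}\ \frac{(-1)^n\,u^{\ell+n-2}}{(1-u^2)^{\ell-2}}\
\prod_{r=1}^{m-1}\frac{s_r(\kappa-\xi_{r+1})+(1+\xi_r\xi_{r+1})u}{\kappa+s_ru}.
\end{equation}
The coefficients of $u$ and $u^2$ give $Q_3\simeq\sum_j[h_{j+1},h_j]$ and
\[
Q_4\simeq\sum_j\Big([h_{j+2},[h_{j+1},h_j]]-g_{j+1}h_jg_{j+1}
+\frac{\kappa^2-1}{\kappa^3}(e_je_{j+1}+e_{j+1}e_j)+2h_j\Big).
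\]
In the orthogonal case there are no cancellations between different clusters.

\begin{prop}\label{P4}
For the $\mathfrak{o}_N$-invariant chain with $N\geq3$, the operators $\Omega_C$ on the infinite chain are linearly independent.
\end{prop}

\begin{proof}
The operator $\Omega_C$ is traceless in its first and in its last site. So it suffices to consider clusters with given end points, and we use induction on their length. For $\ell=2$ the claim is clear.

An operator $\Omega_C$ of length $\ell$ is $O(N)$-invariant and defines an intertwiner $\cA_{\xi_m}^*\to(\End V)^{\otimes(\ell-1)}$. These intertwiners are linearly independent by induction. The $O(N)$-modules $\cA_\pm$ are irreducible and non-isomorphic, so the sum of the images is direct. To pass to length $\ell+1$ it is therefore enough to check that for each $\xi$ the five maps
\[
X\mapsto X_2,\qquad X\mapsto\Omega^\eta X_1\pm X_1\Omega^\eta\quad(\eta=\pm1)
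\]
on $\cA_\xi$ are linearly independent.

Multiply their values by $Y\otimes Z$ with $Y\in\cA_\zeta$, $Z\in\cA_\eta$ and take the trace. The first map and the maps of type $-\eta$ give zero. The two maps of type $\eta$ give $(1\pm\xi\eta\zeta)\tr(XYZ)$. The form $\tr(XYZ)$ is nonzero on $\cA_\xi\times\cA_\zeta\times\cA_\eta$ for all signs, as one sees already on $3\times3$ matrices. Varying $\zeta$ and $\eta$ we find that a linear relation can involve only the first map, which is nonzero.
\end{proof}

\subsection{Charges of the Takhtajan--Babujian chain}

For $\mathfrak{o}_3$ we have $\kappa=1/2$. If $\mathbf S_i$ are the spin-1 operators, then $\mathbf S_1\cdot\mathbf S_2=g-e$ and $(\mathbf S_1\cdot\mathbf S_2)^2=1+e$. Hence $h\simeq\mathbf S_1\cdot\mathbf S_2-(\mathbf S_1\cdot\mathbf S_2)^2$ and
\[
\Omega^-_{i,j}=\tfrac12\,\mathbf S_i\cdot\mathbf S_j,\qquad
\Omega^+_{i,j}=(\mathbf S_i\cdot\mathbf S_j)^2+\tfrac12\,\mathbf S_i\cdot\mathbf S_j-\tfrac43
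\]
are the dipole and the quadrupole couplings. The charges of all orders are given by \eqref{mainf} and \eqref{WC} with $c_+=-1$, $c_-=3$ and
\[
t=\frac{-u^2}{1-u^2},\qquad
d_\xi=\frac{1-\frac43(1-\xi)u^2}{(1-u^2)(1-4u^2)},\qquad
w^\pm_{\xi\eta}=\frac{\pm(1-2\eta)u+2(1+\xi\eta)u^2}{(1\pm2u)(1-u^2)}.
\]

\subsection{Comparison with $\mathfrak{gl}_N$-invariant chains}

The matrix $\cR(u)=1+uP$ is not of the form \eqref{R}, but proposition~\ref{P1} and its proof apply to it with $z=0$. The analogue of \eqref{act} is
\[
\cR(u)X_1\cR(u)^{-1}=\frac{X_1-u^2X_2+u[P,X_1]}{1-u^2},
\]
and its coefficients are the limits of the rational weights as $\kappa\to\infty$. Put $y=u/(1-u^2)$. Then $t=-y^2\,\mathrm{Cat}(-y^2)$, where $\mathrm{Cat}$ is the generating series of the Catalan numbers. The proof of theorem~\ref{T1} gives, modulo $u^{L-1}$,
\[
(1-u^2)^2\cQ(u)\simeq\sum_{j_0<\cdots<j_m}y^{m-1}\big(-y^2\,\mathrm{Cat}(-y^2)\big)^n\,
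[P_{j_{m-1}j_m},\ldots[P_{j_1j_2},P_{j_0j_1}]\ldots].
\]
Expanding in $y$ we recover the nested commutators with generalized Catalan coefficients found in \cite{GM94,GM95}.

\section{Transfer matrix and BMW relations}\label{proofs}

\subsection{Proof of proposition~\ref{P1}}

Write $\cR(u)=\sum_rA^r(u)\otimes B^r$ and introduce independent variables $u_1,\ldots,u_L$. Below $\cR_i$ means $\cR_i(u_i)$. Put
\[
S(u_1,\ldots,u_L)=\sum_rA^r_L(u_L)\ \cR_{L-1}\cdots\cR_1\ B^r_1 .
\]
Moving all permutations in $T(u)$ to the left and taking the trace, we get $T(u)=T(0)\,S(u,\ldots,u)$. Since $T(0)$ commutes with $T(u)$,
\begin{equation}\label{TS}
T'(u)T(u)^{-1}=\sum_{j=1}^L(\partial_{u_j}S)\,S^{-1}\Big|_{u_1=\cdots=u_L=u}.
\end{equation}
Fix $j$ and compare the $j$-th term, before the variables are identified, with
\[
\Phi_j=\cR_{j+L-2}\cdots\cR_{j+1}\ \cR'_j\cR_j^{-1}\ \cR_{j+1}^{-1}\cdots\cR_{j+L-2}^{-1}.
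\]

Let $u_i=0$ for some $i$ with $j<i<j+L$. Then $\cR_i=1$, and $S$ becomes the ordinary product $\cR_{i-1}\cR_{i-2}\cdots\cR_{i-L+1}$. Hence $(\partial_{u_j}S)S^{-1}$ is the conjugate of $\cR'_j\cR_j^{-1}$ by $\cR_{i-1}\cdots\cR_{j+1}$. This operator acts on the sites $j,\ldots,i$ and so commutes with $\cR_{i+1},\ldots,\cR_{j+L-2}$. Therefore it is equal to $\Phi_j$.

It follows that the power series $(\partial_{u_j}S)S^{-1}-\Phi_j$ is divisible by the product of the $L-1$ variables $u_i$, $i\neq j$. It remains to put all variables equal to $u$ and to multiply \eqref{TS} by $x$. \qed

\subsection{Proof of proposition~\ref{P2}}\label{prP2}

Write $e=|v\rangle\langle v'|$. The relation $e_1e_2e_1=e_1$ implies that the tensors $v$ and $v'$ are nondegenerate. Hence $X\mapsto X_1|v\rangle$ is an isomorphism of $\End V$ onto $V\otimes V$, and
\begin{equation}\label{theta}
\theta(Y)=\tr_1(Y_1e)
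\end{equation}
is a bijection of $\End V$. Define a linear map $\tau$ and a linear form $\varepsilon$ on $\End V$ by
\begin{equation}\label{tau}
gX_1e=\tau(X)_1\,e,\qquad eX_1e=\delta\,\varepsilon(X)\,e .
\end{equation}
Then $\tau(1)=\nu$ and $\varepsilon(1)=1$. Under the above isomorphism $\tau$ corresponds to $g$ and $\ker\varepsilon$ corresponds to $\ker e$. On $\ker e$ we have $g-g^{-1}=z$, and the two elements of $\Xi$ are distinct. Therefore
\[
\End V=\CC1\oplus\bigoplus_{\xi\in\Xi}\cA_\xi,\qquad
\cA_\xi=\{X:\ \varepsilon(X)=0,\ \tau(X)=\xi X\}.
\]
In the rational case $\tau(X)=X^t$ and $\varepsilon(X)=\tr(X)/N$.

\begin{lemma}\label{L1}
We have $\Omega^\xi\in\End V\otimes\cA_\xi$ and
\begin{equation}\label{dec}
g=\frac1{\nu\delta}+\sum_\xi\Omega^\xi,\qquad
e=\frac1\delta+\sum_\xi\xi\,\Omega^\xi,\qquad
g^{-1}=\frac\nu\delta+\sum_\xi\xi^2\,\Omega^\xi .
\end{equation}
If $X\in\cA_\xi$, then $eX_1g^{-1}=\xi^{-1}eX_1$ and $gX_1g^{-1}\in\End V\otimes\cA_\xi$.
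\end{lemma}

\begin{proof}
The relations \eqref{bmw} give
\begin{equation}\label{aux}
g_2g_1e_2=e_1e_2,\quad g_2e_1e_2=g_1^{-1}e_2,\quad
e_2e_1g_2=e_2g_1^{-1},\quad e_2g_1=e_2e_1g_2^{-1}.
\end{equation}
By \eqref{tau}, the first two of them and $e_2e_1e_2=e_2$ mean that
\[
(\id\otimes\tau)(g)=e,\qquad(\id\otimes\tau)(e)=g^{-1},\qquad(\id\otimes\varepsilon)(e)=\delta^{-1}.
\]
So \eqref{dec} holds if $\Omega^\xi$ is replaced by the component of $g$ in $\End V\otimes\cA_\xi$. The product of the two elements of $\Xi$ is $-1$. Hence the combination $g+\xi e$ contains only one of these components, and this component is given by \eqref{Om}.

Multiply the third relation in \eqref{aux} by $Y_1$ and take the trace over the first site. After renumbering the sites we obtain $eX_1g=e\,\tau(X)_1$ for $X=\theta(Y)$, that is, for all $X$. This gives $eX_1g^{-1}=\xi^{-1}eX_1$ for $X\in\cA_\xi$.

Finally, let $X\in\cA_\xi$. By \eqref{aux} and the braid relation,
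\begin{align*}
g_2\,(g_1X_1g_1^{-1})\,e_2&=g_2g_1g_2X_1e_1e_2=g_1g_2\,g_1X_1e_1\,e_2\\
&=\xi\,g_1X_1g_2e_1e_2=\xi\,(g_1X_1g_1^{-1})\,e_2,\\
e_2\,(g_1X_1g_1^{-1})\,e_2&=e_2e_1g_2^{-1}X_1g_2e_1e_2=e_2\,e_1X_1e_1\,e_2=0 .
\end{align*}
These equalities say that $gX_1g^{-1}\in\End V\otimes\cA_\xi$.
\end{proof}

Put $a=-\gamma u/(\kappa+u)$ and $b=u/(\kappa-\gamma u)$. From \eqref{par} we find
\begin{equation}\label{eig}
1+u\nu+a\delta=\frac{(\kappa-\gamma u)(1-u/q)}{\kappa+u},\qquad
1-\frac u\nu+b\delta=\frac{(\kappa+u)(1+qu)}{\kappa-\gamma u}.
\end{equation}
The product of these two numbers is $\rho$, and $(1+ug)(1-ug^{-1})=\rho$ on $\ker e$. Therefore
\[
\cR=1+ug+ae,\qquad \rho\,\cR^{-1}=1-ug^{-1}+be .
\]
Let $X\in\cA_\xi$. Using $gX_1e=\xi X_1e$, $eX_1g^{-1}=\xi^{-1}eX_1$ and $eX_1e=0$ we get
\begin{equation}\label{nine}
\begin{split}
\rho\,\cR X_1\cR^{-1}={}&X_1-u^2gX_1g^{-1}+\big(ug+a(1-u/\xi)e\big)X_1\\
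&+X_1\big(-ug^{-1}+b(1+u\xi)e\big).
\end{split}
\end{equation}
Substitute \eqref{dec} into the two brackets. The coefficients of $\Omega^\eta X_1$ and $X_1\Omega^\eta$ are
\[
u+a\eta(1-u/\xi)=\rho\,w^+_{\xi\eta},\qquad -u\eta^2+b\eta(1+u\xi)=\rho\,w^-_{\xi\eta},
\]
where the two expressions for $c_\eta$ in \eqref{short} are used. Since $\nu^{-1}-\nu=z(\delta-1)$, the coefficient of $X_1$ is
\[
x+\frac{a(1-u/\xi)+b(1+u\xi)-zu}{\delta}.
\]
The numerator here, multiplied by $\sigma/u$, equals
\[
(\kappa+u)(1+u\xi)-\gamma(\kappa-\gamma u)(1-u/\xi)-z\sigma=u\,x\,(1+\gamma)(1+\kappa/\xi).
\]
This is checked by comparing powers of $u$, with $z=\xi-\xi^{-1}$ and $\gamma=1-z\kappa$. As $(1+\gamma)/\delta=q\gamma/(q+\kappa)$, the coefficient of $X_1$ is
\[
\frac x\sigma\Big(\sigma+\frac{q\gamma(1+\kappa/\xi)}{q+\kappa}\,u^2\Big)=\rho\,d_\xi .
\]
This proves \eqref{act}.

Next, $a'=-\gamma\kappa/(\kappa+u)^2$, and \eqref{eig} gives
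\[
\rho\,\cR'\cR^{-1}=(g+a'e)(1-ug^{-1}+be)=g-u+\frac{\gamma(u^2/q-\kappa x)}{\sigma}\,e .
\]
By \eqref{dec} the coefficient of $\Omega^\xi$ in $h(u)$ is
\[
\frac{x}{\rho\sigma}\Big(\kappa^2c_\xi\,x-\gamma(1-\xi/q)u^2\Big).
\]
For $\xi=q$ this is clearly $c_\xi d_\xi$. For $\xi=-q^{-1}$ it is also $c_\xi d_\xi$, because then $\kappa c_\xi=(q+\kappa)/q^2$. This proves \eqref{start}. \qed

\subsection{Proof of theorem~\ref{T2}}

Put $E=\End V=\CC1\oplus\fs$, where $\fs=\mathfrak{sl}_N$, and let $\hat h$ be the component of $h$ in $\fs\otimes\fs$.

We first show that $\hat h$ is a nondegenerate tensor. By \eqref{dec} we have $\varepsilon(\theta(Y))=\tr(Y)/\delta$, so $\theta$ maps $\fs$ bijectively onto $\bigoplus_\xi\cA_\xi$. By \eqref{start} at $u=0$, for $Y\in\fs$ the operator $\tr_1(Y_1h)$ is obtained from $\theta(Y)$ by multiplying its component in $\cA_\xi$ by $c_\xi/\xi$. Both numbers
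\[
c_q=\frac{q(q\kappa-1)}{\kappa},\qquad c_{-1/q}=\frac{q+\kappa}{q^2\kappa}
\]
are nonzero. Hence $\tr_1(Y_1h)$ is not a scalar for $Y\neq0$. It differs from $\tr_1(Y_1\hat h)$ by a scalar, and therefore $\hat h=\sum_rA^r\otimes B^r$, where $\{A^r\}$ and $\{B^r\}$ are bases of $\fs$. In particular, the maps
\[
\alpha(X)=[X_1,\hat h],\qquad\beta(X)=[\hat h,X_2]
\]
from $\fs$ to $\fs\otimes\fs$ are injective.

The reduction to $K=2$ in the next lemma follows the idea of \cite{Hok}. The case $K=2$ is a statement of the kind studied in \cite{LL}. We give the whole argument.

\begin{lemma}\label{L2}
Let $K\geq2$. The space of families $M_j\in\fs\otimes E^{\otimes(K-2)}\otimes\fs$, indexed by $j$ modulo $L$, such that
\begin{equation}\label{top}
(\id\otimes\alpha)M_j=(\beta\otimes\id)M_{j+1}\qquad\text{for all }j,
\end{equation}
has dimension at most one. Here $\alpha$ acts on the last factor and $\beta$ on the first.
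\end{lemma}

\begin{proof}
Let $K\geq3$. The common value of the two sides of \eqref{top} lies in $\beta(\fs)\otimes E^{\otimes(K-3)}\otimes\alpha(\fs)$. So it equals $(\beta\otimes\id\otimes\alpha)M'_{j+1}$ for a unique $M'_{j+1}\in\fs\otimes E^{\otimes(K-3)}\otimes\fs$. By injectivity,
\[
M_j=(\beta\otimes\id)M'_{j+1},\qquad M_{j+1}=(\id\otimes\alpha)M'_{j+1}.
\]
Thus the family $M'_j$ solves \eqref{top} with $K-1$ in place of $K$, and it determines the family $M_j$.

Let $K=2$. Write $M_j=\sum_rA^r\otimes\varphi(B^r)$ and $M_{j+1}=\sum_r\psi(A^r)\otimes B^r$ with linear maps $\varphi,\psi$ of $\fs$. Then \eqref{top} reads
\[
[\varphi(X),Y]=[X,\psi(Y)],\qquad X,Y\in\fs .
\]
If a matrix $Z$ commutes with $X$, then $\tr([Z,\varphi(X)]Y)=\tr(Z[X,\psi(Y)])=0$ for all $Y$, so $Z$ commutes with $\varphi(X)$. Hence $\varphi(X)$ is a polynomial in $X$. If $X$ is nilpotent of rank one, it follows that the traceless matrix $\varphi(X)$ is proportional to $X$.

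The nilpotent matrices of rank one form an irreducible variety, which is thus covered by the finitely many eigenspaces of $\varphi$. So they all lie in one eigenspace. They span $\fs$, and therefore $\varphi$ is a scalar $\lambda$. Then $\psi=\lambda$ too, and $M_j=M_{j+1}=\lambda\hat h$.
\end{proof}

Let $\mathcal M$ commute with $H$ and have range at most $K$, where $K\geq2$. Up to an operator of range at most $K-1$ it equals $\sum_jM_j$, where $M_j\in\fs\otimes E^{\otimes(K-2)}\otimes\fs$ acts on the sites $j,\ldots,j+K-1$.

Take the component of $[\mathcal M,H]$ which is traceless at both sites $j$ and $j+K$. All terms of the commutator act on at most $K+1$ consecutive sites. Since $2K<L$, the only such interval containing both $j$ and $j+K$ is $j,\ldots,j+K$. Hence this component is
\[
[M_j,\hat h_{j+K-1}]+[M_{j+1},\hat h_j],
\]
and its vanishing is \eqref{top}.

The same applies to $Q_K$. In order to reach the site $j+K-1$ in \eqref{hu}, each of the first $K-2$ conjugations must contribute a positive power of $u$. So by proposition~\ref{P1}, up to terms of smaller range,
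\[
Q_K=\sum_j[h_{j+K-2},\ldots[h_{j+1},h_j]\ldots].
\]
The one-site parts of $h$ also contribute only terms of smaller range, so $h$ may be replaced here by $\hat h$. The resulting commutator is obtained from $\hat h$ by applying $-\alpha$ to the last factor $K-2$ times. It is therefore nonzero. By lemma~\ref{L2} there is a number $\lambda$ such that $\mathcal M-\lambda Q_K$ has range at most $K-1$. Induction on $K$ proves the first statement of the theorem.

It remains to find the conserved operators of range one in the rational case. Now $h\simeq\hat h$, and $\fs=\cA_-\oplus\cA_+$ is a $\mathbb Z_2$-grading whose even part $\cA_-$ is $\mathfrak o_N$ or $\mathfrak{sp}_N$. Let $X,X'\in\fs$ be the terms of a conserved operator on two consecutive sites, and let $X_\pm$, $X'_\pm$ be their components. Then $[X_1+X'_2,\hat h]=0$. Equivalently,
\[
D[X,Y]=[X',DY],\qquad Y\in\fs,
\]
where $D$ acts on $\cA_\xi$ as $c_\xi$. The centralizer of $\cA_-$ in $\fs$ is zero, so taking $Y\in\cA_-$ we get $X'_-=X_-$ and $c_+X_+=c_-X'_+$. If $\cA_+\neq0$, then it generates $\fs$, and taking $Y\in\cA_+$ we get $c_-X_+=c_+X'_+$. Since $c_-^2-c_+^2=4/\kappa\neq0$, we conclude that $X=X'\in\cA_-$. \qed

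\section{Conclusion}

We have found the local charges of all orders and their currents for the periodic chains defined by the $R$-matrix \eqref{R}. For $q\kappa\neq1$ we have shown that these charges and the one-site symmetries exhaust the conserved quantities of range less than $L/2$. The coefficients factorize because, by \eqref{act}, conjugation by the $R$-matrix acts on the last site of a cluster through a few elementary moves whose weights depend only on two consecutive types.

Proposition~\ref{P1} uses only the commutativity of the transfer matrices and the equality $\cR(0)=1$. Lemma~\ref{L2} uses only the nondegeneracy of $\hat h$. Formula \eqref{act}, on the other hand, relies on the BMW relations. Our results therefore do not cover the chains of spin greater than one, the exceptional series or the series $D^{(2)}$, for which a suitable set of moves has still to be found. Open chains are not treated here either.

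\end{document}
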